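# Modular and upper-modular elements in lattices of varieties and pseudovarieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gusev recently classified the modular elements of the lattice of monoid varieties. We strengthen his theorem to a dichotomy and extend it to pseudovarieties of finite monoids. For any variety or pseudovariety **V**, consider the intervals on which both join and meet with **V** are constant. Either all of them are trivial, or every finite lattice divides one of them, and we determine which case occurs. We also classify the upper-modular elements of the lattices of monoid varieties and of semigroup varieties. This answers two questions of Gusev from 2018 and completes a classification begun by Vernikov in 2008.

## 1. Introduction

Consider the modular law
$$y\le z\ \Longrightarrow\ (x\vee y)\wedge z=(x\wedge z)\vee y .$$
An element of a lattice is *modular*, *lower-modular* or *upper-modular* if the law holds whenever that element plays the role of $x$, $y$ or $z$, respectively.

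Let $\mathbb{MON}$, $\mathbb{PMON}$ and $\mathbb{SEM}$ be the lattices of monoid varieties, pseudovarieties of finite monoids, and semigroup varieties. An element other than the top is *proper*. An element of $\mathbb{MON}$ or $\mathbb{PMON}$ is *finitely generated* if it is generated by one finite monoid.

### Previous results

Let $\Sigma$ consist of the following identities and the mirror images of (I4) and (I5):

- **(I1)** $x^2\approx x^3$;
- **(I2)** $x^2y\approx yx^2$;
- **(I3)** $z_1t_1\cdots z_pt_p\;xZx\;t_{p+1}z_{p+1}\cdots t_rz_r\approx z_1t_1\cdots z_pt_p\;Zx^2\;t_{p+1}z_{p+1}\cdots t_rz_r$, where $1\le p<r$ and $Z$ is the product of $z_1,\dots,z_r$ in any order;
- **(I4)** $xyzxty\approx yxzxty$;
- **(I5)** $xzxtxysy\approx xzxtyxsy$.

For a set $W$ of words, $\mathbf M(W)$ is the variety generated by the Rees quotient of the free monoid over the ideal of words that are not factors of words in $W$. Put $W_n=\{xt_1x\cdots t_jx: j\in\mathbb N,\ j\le n\}$.

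**Gusev's theorem** [1]. *A proper monoid variety is modular in $\mathbb{MON}$ if and only if it satisfies $\Sigma$. The varieties satisfying $\Sigma$ are*
$$\mathbf M(\emptyset),\ \mathbf M(1),\ \mathbf M(x),\ \mathbf M(xy),\ \mathbf M(W_n),\ \mathbf M(W_n\cup\{xzxyty\})\qquad(1\le n\le\infty).\tag{1}$$

I know of no earlier classification of the modular elements of $\mathbb{PMON}$.

The lower-modular elements of $\mathbb{MON}$ were found in [3]. For upper-modular elements, Gusev [2, Propositions 1.3 and 1.4] proved that every proper one is commutative or completely regular, and that every commutative variety is upper-modular. He asked whether every completely regular monoid variety is upper-modular. He also asked whether some upper-modular element of $\mathbb{MON}$ is not codistributive.

A semigroup variety has *degree at most 2* if all its nilsemigroups have zero multiplication. Vernikov [5] determined the upper-modular elements of $\mathbb{SEM}$ of degree greater than 2. In degree at most 2 he proved the "only if" part of Theorem C below. See also the surveys [4, 6].

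### New results

Call an interval $[\mathbf X,\mathbf Y]$ **V**-*collapsed* if $\mathbf X\vee\mathbf V=\mathbf Y\vee\mathbf V$ and $\mathbf X\wedge\mathbf V=\mathbf Y\wedge\mathbf V$. Thus **V** is modular exactly when every **V**-collapsed interval is a single point. A lattice *divides* another if it is a homomorphic image of one of its sublattices.

**Theorem A.** *Let $\mathbb L$ be $\mathbb{MON}$ or $\mathbb{PMON}$, and let $\mathbf V\in\mathbb L$ be proper. The following are equivalent.*

1. *$\mathbf V$ is modular in $\mathbb L$.*
2. *$(\mathbf V\vee\mathbf X)\wedge\mathbf Y=(\mathbf V\wedge\mathbf Y)\vee\mathbf X$ for all finitely generated $\mathbf X\subseteq\mathbf Y$.*
3. *Some nontrivial lattice identity holds in all $\mathbf V$-collapsed intervals with finitely generated top.*
4. *$\mathbf V$ satisfies $\Sigma$.*

*If these conditions fail, then every finite lattice divides a $\mathbf V$-collapsed interval with finitely generated top. The proper modular elements of $\mathbb{PMON}$ are exactly the classes of finite members of the varieties in the list (1).*

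Gusev's theorem is the equivalence of conditions 1 and 4 for $\mathbb{MON}$. We use his implication $4\Rightarrow1$ and his list. Our proof of the converse is independent of his. It also covers pseudovarieties that satisfy no nontrivial identity, such as those of all finite groups, all finite aperiodic monoids, and all finite $\mathcal J$-trivial monoids.

**Theorem B.** *A proper monoid variety is upper-modular in $\mathbb{MON}$ if and only if it is commutative or completely regular.*

Let $\mathbf{SL}$, $\mathbf{ZM}$ and $\mathbf{RZ}$ be the varieties of semilattices, semigroups with zero multiplication, and right zero semigroups. Let $\mathbf P$ be the semigroup variety defined by $xy\approx x^2y$ and $x^2y^2\approx y^2x^2$.

**Theorem C.** *A semigroup variety $\mathbf V$ of degree at most 2 is upper-modular in $\mathbb{SEM}$ if and only if one of the following holds.*

1. *$\mathbf V$ satisfies $xy\approx(xy)^{m+1}$ for some $m\ge1$.*
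2. *$\mathbf V$ or its dual equals $\mathbf K\vee\mathbf P$, where $\mathbf K$ is completely regular and $\mathbf{RZ}\not\subseteq\mathbf K$.*

Together with [5], this determines all upper-modular elements of $\mathbb{SEM}$.

The use of rigid words to produce pentagons follows [1], and their use to produce partition lattices follows [7]. The induction on prefixes in Section 6 goes back to Green and Rees [8] and Polák [9].

### Conventions

Words are over a countably infinite alphabet $\mathcal X$, and $1$ is the empty word. The set of letters of $w$ is $\operatorname{alph}(w)$. A letter is *simple* in $w$ if it occurs once, and *multiple* if it occurs more than once. The fully invariant congruence of a variety **U** is $\theta_{\mathbf U}$. In Sections 2–5, $\varphi$ denotes an endomorphism of $\mathcal X^*$, and $u,v$ denote arbitrary words.

For a finite monoid $N$, taking finite members is an isomorphism from the lattice of subvarieties of $\operatorname{var}N$ onto the lattice of subpseudovarieties of the pseudovariety generated by $N$. We use this standard fact to identify the two lattices.

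## 2. A test for non-modularity

A monoid variety **U** *recognizes* $K\subseteq\mathcal X^*$ if $K$ is a union of $\theta_{\mathbf U}$-classes. Equivalently, the syntactic monoid of $K$ belongs to **U**.

Let $n\ge2$. Let $K_1,\dots,K_n$ be regular languages over a finite subalphabet of $\mathcal X$, and let $w_i\in K_i$. Let **Y** be generated by the syntactic monoids of the $K_i$ in $\mathcal X^*$. Then **Y** is finitely generated, and it satisfies $s\approx t$ exactly when
$$u\varphi(s)v\in K_l\iff u\varphi(t)v\in K_l\qquad\text{for all }u,v,\varphi,l.$$

We call these data an *$n$-test for* $\mathbf V\in\mathbb L$ if the following hold.

- **(S)** Some homomorphism $\eta$ from $\mathcal X^*$ to a monoid $N\in\mathbf V$ maps $K_1,\dots,K_n$ to pairwise disjoint sets.
- **(R)** If $u\varphi(w_i)v\in K_l$, then either $u\varphi(w_j)v\in K_l$ for all $j$, or $u\varphi(w_j)v=w_j$ for all $j$.
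- **(T)** $\mathbf V\wedge\mathbf Y$ satisfies $w_1\approx\dots\approx w_n$.

Let $\Pi_n$ be the lattice of equivalence relations on $[n]=\{1,\dots,n\}$.

**Lemma 1.** *If $\mathbf V$ has an $n$-test, then condition 2 of Theorem A fails, and the dual of $\Pi_n$ divides a $\mathbf V$-collapsed interval with top $\mathbf Y$.*

*Proof.* Put $K_I=\bigcup_{i\in I}K_i$. Say that $\mathbf U\subseteq\mathbf Y$ *realizes* $\pi\in\Pi_n$ if it satisfies $w_i\approx w_j$ whenever $i\,\pi\,j$, and recognizes $K_I$ for every $\pi$-class $I$. The $K_i$ are disjoint, so in this case $\pi=\{(i,j):\mathbf U\models w_i\approx w_j\}$. Hence **U** realizes at most one relation.

Let $\mathbf Y_\pi$ be defined within **Y** by the identities $w_i\approx w_j$ with $i\,\pi\,j$. By (R), an application of one of these identities keeps a word of $K_I$ inside $K_I$, for every $\pi$-class $I$. So does an application of an identity of **Y**. Thus $\mathbf Y_\pi$ realizes $\pi$.

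Suppose that **U** and $\mathbf U'$ realize $\pi$ and $\pi'$. Then $\mathbf U\vee\mathbf U'$ realizes $\pi\cap\pi'$, because $K_{I\cap I'}=K_I\cap K_{I'}$. Also $\mathbf U\wedge\mathbf U'$ realizes $\pi\vee\pi'$, because both varieties recognize $K_I$ for every class $I$ of $\pi\vee\pi'$.

Put $\mathbf X=\mathbf Y_{[n]\times[n]}$. The members of $[\mathbf X,\mathbf Y]$ that realize some relation therefore form a sublattice, and this sublattice maps onto the dual of $\Pi_n$. In particular, $\mathbf X\ne\mathbf Y$.

By (T), $\mathbf V\wedge\mathbf Y\subseteq\mathbf X$. Let $\mathbf X_0\subseteq\mathbf X$ be generated by the syntactic monoid of $K_{[n]}$. By (S),
$$K_i=K_{[n]}\cap\eta^{-1}\eta(K_i).$$
Hence $\mathbf Y\subseteq\mathbf X_0\vee\operatorname{var}N$, and so $\mathbf Y\subseteq\mathbf X_0\vee\mathbf V$ in $\mathbb L$. Thus $[\mathbf X,\mathbf Y]$ is **V**-collapsed, and
$$(\mathbf V\wedge\mathbf Y)\vee\mathbf X_0\subseteq\mathbf X\subsetneq\mathbf Y=(\mathbf V\vee\mathbf X_0)\wedge\mathbf Y.\qquad\blacksquare$$

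We shall construct $n$-tests for every proper **V** that violates $\Sigma$. Call **V** *periodic* if all its members satisfy one identity $x^m\approx x^{m+d}$ with $m\ge2$ and $d\ge1$.

## 3. The non-periodic case

**Proposition 2.** *A proper non-periodic $\mathbf V\in\mathbb L$ has an $n$-test for every $n\ge2$.*

*Proof.* Some finite monoid lies outside **V**; for varieties this holds because free monoids are residually finite. Every finite monoid divides a finite product of syntactic monoids of regular languages. So there is a regular language $L_0\subseteq\Gamma^*$, where $\Gamma=\{g_1,\dots,g_r\}$, whose syntactic monoid is not in **V**.

Define an injective homomorphism $\kappa:\Gamma^*\to\{a,b\}^*$ by $\kappa(g_j)=ab^j$, and put $L=\kappa(L_0)a^2$. The factor $a^2$ occurs in a word $\kappa(s)a^2$ only at its end. Therefore
$$\kappa(s)a^2v\in L\iff s\in L_0\text{ and }v=1.\tag{2}$$

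Choose $M\ge4$ such that all $M$th powers in the syntactic monoid of $L$ are idempotent. Put
$$H=nM,\qquad e_i=2H+iM,\qquad h_i=x^Ha^2x^{e_i}b^2x^H,\qquad K_i=h_iL\qquad(i\in[n]).$$
Note that $2H<e_i\le3H$.

*Claim.* If $u\varphi(h_i)v\in K_l$, then either $u\varphi(h_j)v\in K_l$ for all $j$, or else $u=1$, $v\in L$ and $\varphi$ fixes $x,a,b$.

If $\varphi(x)=1$, the first alternative holds. Suppose that $\varphi(x)$ is nonempty and contains no $x$. Then $\varphi(x)^{e_i}$ is an $x$-free factor of length greater than 2, so it lies in the suffix belonging to $L$. Both $e_i$ and $e_j$ are positive multiples of $M$. Replacing this factor by $\varphi(x)^{e_j}$ therefore keeps the suffix in $L$, and the first alternative holds again.

Now suppose that $\varphi(x)$ contains $x$. A word of $K_l$ has exactly three maximal runs of $x$, of lengths $H,e_l,H$. Since $e_i>3$, the word $\varphi(x)$ must be a power of $x$. Since $2e_i>3H$, it equals $x$.

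The factor $\varphi(x^{e_i})$ lies in the middle run. As $H+e_i>3H$, neither factor $\varphi(x^H)$ lies in that run, so these factors are the first and third runs. Thus $u=1$, $v\in L$, $\varphi(a)^2\in a^2x^*$ and $\varphi(b)^2\in x^*b^2$. The last two conditions force $\varphi(a)=a$ and $\varphi(b)=b$. This proves the claim.

Let **Y** be generated by the syntactic monoids of the $K_i$. The locally finite variety $\mathbf V\wedge\mathbf Y$ does not contain the syntactic monoid of $L_0$. Hence it satisfies an identity $p\approx q$ with $p\in L_0$ and $q\in\Gamma^*\setminus L_0$. Put
$$w_i=h_i\kappa(p)a^2,\qquad w_i'=h_i\kappa(q)a^2 .$$

The claim and (2) give (R). They also show that $u\varphi(w_i')v\in K_l$ implies $u\varphi(w_j')v\in K_l$ for all $j$, since (2) excludes the second alternative of the claim. So **Y** satisfies $w_i'\approx w_j'$. As $\mathbf V\wedge\mathbf Y$ satisfies $w_i\approx w_i'$, condition (T) follows.

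Finally, each word of $K_i$ has exactly $2H+e_i$ occurrences of $x$. Since **V** is non-periodic and closed under finite products, some member of **V** has an element whose powers with these $n$ exponents are distinct. Map $x$ to this element and all other letters to the identity. This gives (S). $\blacksquare$

## 4. The periodic case

Here we take $K_i=\{w_i\}$. To obtain an $n$-test, it suffices to find words $w_i,w_i'$ $(i\in[n])$ with the following properties.

- **(S′)** **V** violates $w_i\approx w_j$ for $i\ne j$, and satisfies $w_i\approx w_i'$.
- **(R′)** If $u\varphi(w_i)v=w_l$, then either $\varphi(w_1)=\dots=\varphi(w_n)$, or $u\varphi(w_j)v=w_j$ for all $j$.
- **(T′)** If $u\varphi(w_i')v=w_l$, then $\varphi(w_1')=\dots=\varphi(w_n')$.

Indeed, (S′) gives (S) on taking a finite product, and (R′) gives (R). By (T′), **Y** satisfies $w_i'\approx w_j'$, which together with (S′) gives (T).

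### 4.1. Frames

Fix distinct letters $c,k$ and an integer $\ell\ge2$. Let $\|w\|$ be the length of $w$ after deleting $c$. If two occurrences of a letter $a\neq c$ delimit a factor $aUa$, their *distance* is $\|aU\|$.

A *frame* is a word $w$ with distinguished disjoint factors, called *panels*, such that:

- **(F1)** Each panel has the form $kR_1kR_2\cdots kR_sk$, where $s\ge1$ and $\|kR_j\|=\ell$. All its letters are multiple in $w$. The $R_j$ are its *rows*.
- **(F2)** Any two occurrences of a letter other than $c$ are at distance at least $\ell$. If the distance equals $\ell$, they lie in one panel.
- **(F3)** No factor of length two other than $cc$ occurs twice. If $c$ occurs, then so does $cc$.

A *key* is a letter with two occurrences at distance $\ell$. The *core* is the sequence of positions in the panels that are not occupied by $c$. We write $c^*=\{1,c,c^2,\dots\}$.

**Lemma 3.** *Let $w,\tilde w$ be frames with cores of the same size, and let $u\varphi(w)v=\tilde w$. Then $\varphi$ maps every multiple letter of $w$ to a letter or into $c^*$. Moreover, one of the following holds.*

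- **(D)** *$\varphi$ maps every key of $w$ into $c^*$.*
- **(E)** *$\varphi$ carries the core of $w$ onto the core of $\tilde w$, position by position.*

*Proof.* The image of a multiple letter occurs twice in $\tilde w$, so the first assertion follows from (F3). If $c$ occurs in $w$, then $\varphi(c)^2$ is a factor of $\tilde w$, and (F2) gives $\varphi(c)\in c^*$. Hence $\|\varphi(a)\|\le\|a\|$ for every multiple letter $a$.

Suppose that $\varphi(a)\notin c^*$ for some key $a$. Take any factor $aUa$ of a panel with $\|aU\|=\ell$. Then $\|\varphi(aU)\|\le\ell$, and (F2) for $\tilde w$ forces equality. So every letter of $aU$ other than $c$ is mapped to a letter other than $c$, and the image of $aUa$ lies in a panel.

By (F1), $aU$ contains $k$. Thus $\varphi(k)\notin c^*$, and the same argument applies to every factor $kR_jk$ of every panel. The core of $w$ is therefore mapped injectively and in order into the core of $\tilde w$. The sizes are equal, so (E) holds. $\blacksquare$

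We describe frames by *schemes*, which are words that may also contain the symbols $\triangleleft,\triangleright,\square$. A scheme is turned into a word in three steps.

1. Replace the occurrences of $\triangleleft$, from left to right, by new letters $f_1,f_2,\dots$. Replace those of $\triangleright$ by new letters $g_1,g_2,\dots$.
2. Add the prefix $f_1\square f_2\square\cdots$ and the suffix $\square g_1\square g_2\cdots$, using all these letters.
3. Replace each $\square$ by a product of $\ell$ new letters, each used only once.

Thus $\triangleleft$ stands for the second of two widely separated occurrences of a letter, and $\triangleright$ for the first. Within one family $w_1,\dots,w_n$ we use the same new letters in the same order.

Each word $w_i$ defined below has the following features, which can be read off its scheme.

- The letters $k$ and $k_j$ occur only in panels. Each $k_j$ occupies the same column in two or three consecutive rows of one panel.
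- Every other letter except $c$ occurs at most once in the panels. Any two of its occurrences are separated by a $\square$, as are any two panels.
- None of the letters $k,k_j$ is adjacent to another of them or to $c$. Two multiple letters are adjacent only inside a panel.

The first two features give (F2) and show that the keys are $k$ and the $k_j$. By the third, a factor of length two other than $cc$ either contains a simple letter, or can occur only in the panels and contains a letter occurring there once. This gives (F3).

The words of a family agree outside their panels, and they have the same set of panel letters and the same panel lengths. Consequently,
$$\text{if }u\varphi(w_i)v=w_i\text{ and (E) holds, then }u\varphi(w_j)v=w_j\text{ for all }j,\tag{3}$$
because $\varphi$ then maps each panel onto itself and fixes its letters.

### 4.2. The identities (I4) and (I5)

**Proposition 4.** *If $\mathbf V$ is periodic and violates (I4) or (I5), then it has an $n$-test for every $n\ge2$.*

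*Proof.* Let **V** satisfy $x^m\approx x^{m+d}$ with $m\ge2$ and $d\ge1$. Put $\ell=4n+5$ and
$$R=\triangleleft\,k_0\,\triangleleft\,k_1\cdots\triangleleft\,k_{2n}\,\triangleleft\,c^m\,\triangleleft,\qquad R_i'=\triangleleft\,k_0\,B_1\,k_2\,B_2\,k_4\cdots B_n\,k_{2n}\,\triangleleft\,\triangleleft,$$
where $B_j=x_jk_{2j-1}y_j$ for $j\ne i$, and $B_i=y_ik_{2i-1}x_i$. According to the identity violated, define $w_i$ by the scheme
$$\begin{aligned}
\text{(I4):}&\quad [\,kRkR_i'k\,]\ \prod_{j=1}^n(\square x_j\square y_j),\\
\text{(I5):}&\quad \prod_{j=1}^n(x_j\square x_j\square)\ [\,kRkR_i'k\,]\ \prod_{j=1}^n(\square y_j).
\end{aligned}$$
The brackets mark the panel. Obtain $w_i'$ from $w_i$ by replacing $c^m$ with $c^{m+d}$.

*Proof of (S′).* Clearly **V** satisfies $w_i\approx w_i'$. For $j\ne i$, delete from $w_i\approx w_j$ all letters except $x_i$, $y_i$ and one letter from each $\square$ in the $i$th factors of the displayed products. The result is the violated identity.

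*Proof of (R′).* Let $u\varphi(w_i)v=w_l$, and apply Lemma 3.

Suppose that (E) holds. The two neighbours of $c^m$ are mapped to the two neighbours of $c^m$, so $\varphi(c)=c$. If $l\ne i$, then $\varphi$ interchanges $x_i$ and $y_i$. Write these letters as $x,y$, and delete all others. The interchange must turn what remains of $w_i$ into what remains of $w_l$. In case (I4), however, it turns $yxxy$ into $xyyx\ne xyxy$. In case (I5), it turns $xxyxy$ into $yyxyx\ne xxxyy$. Hence $l=i$, and (3) applies.

Suppose that (D) holds. We show that, for every $j$,
$$\varphi(x_jk_{2j-1}y_j)=\varphi(y_jk_{2j-1}x_j).\tag{4}$$
This gives $\varphi(w_1)=\dots=\varphi(w_n)$.

Call an occurrence *final* if it is the last occurrence of its letter. The word $w_l$ has the following properties.

- **(a)** The occurrence just after $c^m$ is the second and final occurrence of its letter.
- **(b)** In case (I4), two adjacent non-final occurrences are both occurrences of $c$.
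- **(c)** In case (I5), a letter other than $c$ occurs at most three times, and both neighbours of its third occurrence are final.

Consider the occurrences of $x_j$ and $y_j$ in the factor $B_j$ of $w_i$. Each is non-final or is a third occurrence. By (a), the image of neither can begin at the position just after $c^m$. So if one of these images is immediately preceded by $c$, it belongs to $c^*$. The same holds if it lies between two occurrences of $c$.

If $\varphi(k_{2j-1})\ne1$, then it is a positive power of $c$. The first letter of $B_j$ lies between the two occurrences of $k_{2j-1}$, and the last letter immediately follows the second occurrence. Thus $\varphi(x_j),\varphi(y_j)\in c^*$, and (4) holds.

Now let $\varphi(k_{2j-1})=1$. We may assume that $\varphi(x_j)$ and $\varphi(y_j)$ are nonempty. The images of their occurrences in $B_j$ are adjacent.

In case (I4), these images consist of non-final occurrences. By (b), both contain $c$, so both belong to $c^*$.

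In case (I5), suppose that $\varphi(x_j)$ is a letter other than $c$. Its occurrence here is then a third occurrence adjacent to a non-final one, contrary to (c). So $\varphi(x_j)$ is a positive power of $c$. The image of $y_j$ either immediately follows it or lies between the images of two occurrences of $x_j$. Hence $\varphi(y_j)\in c^*$. In both cases (4) holds.

*Proof of (T′).* Let $u\varphi(w_i')v=w_l$. Then $\varphi(c)^{m+d}$ is a factor of $w_l$. By (F2) and (F3), $\varphi(c)\in c^*$. Since $w_l$ has only $m$ occurrences of $c$, we get $\varphi(c)=1$. Thus $\varphi(w_j')=\varphi(w_j)$ for all $j$, and $u\varphi(w_i)v=w_l$. Alternative (E) would give $\varphi(c)=c$. So (D) holds, and all these images coincide. $\blacksquare$

### 4.3. The identities (I1), (I2) and (I3)

**Proposition 5.** *If $\mathbf V$ satisfies (I4) and violates (I1), (I2) or an identity (I3), then it has an $n$-test for every $n\ge2$.*

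*Proof.* For $I\subseteq[n]$, put
$$R(I)=\triangleright\,\triangleright\,\varepsilon_1\,\triangleright\,\varepsilon_2\,\triangleright\cdots\varepsilon_n\,\triangleright,$$
where $\varepsilon_j=k_j$ if $j\in I$, and $\varepsilon_j=\triangleright$ otherwise. Write $A=R([n])$, $C_i=R(\{i\})$ and $D_i=R([n]\setminus\{i\})$. According to the identity violated, define $w_i$ by the scheme
$$\begin{aligned}
\text{(I1):}&\quad[\,kA\,kA\,kC_i\,k\,],\\
\text{(I2):}&\quad[\,kC_i\,kC_i\,k\,]\ \square\ [\,kD_i\,kD_i\,k\,],\\
\text{(I3):}&\quad z_1\square\cdots z_p\square\ [\,kC_iZ\;kA\triangleright^r\,kD_i\triangleright^r\,k\,]\ \square z_{p+1}\cdots\square z_r .
\end{aligned}$$
Here $\ell=2n+3$ in the first two cases, and $\ell=2n+3+r$ in the third. The letter $c$ does not occur.

The first occurrences of $g_1$ and $g_2$ are adjacent. Interchange them to obtain $w_i'$, which is a frame with the same keys.

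The number of symbols $\triangleright$ in each row is independent of $i$. So deleting the keys makes all the $w_i$ equal, and makes all the $w_i'$ equal.

*Proof of (S′).* The identity $w_i\approx w_i'$ follows from (I4). For $j\ne i$, delete from $w_i\approx w_j$ all letters except:

- $k_i$, in case (I1);
- $k_i$ and one letter of the displayed $\square$, in case (I2);
- $k_i,z_1,\dots,z_r$ and one letter of each displayed $\square$, in case (I3).

The result is the violated identity, with $k_i$ in the role of $x$.

*Proof of (R′).* Let $u\varphi(w_i)v=w_l$. Under (D), all keys are erased, so all $\varphi(w_j)$ coincide. Under (E), keys are mapped to keys. The position $\varepsilon_i$ of a row $C_i$ carries a key, while the same position of $C_l$ carries a key only if $l=i$. Thus $l=i$, and (3) applies.

*Proof of (T′).* Let $u\varphi(w_i')v=w_l$. Under (E), $\varphi$ interchanges $g_1$ and $g_2$. The subsequence $g_2g_1g_1g_2$ of $w_i'$ then gives a subsequence $g_1g_2g_2g_1$ of $w_l$. But these letters occur in $w_l$ in the order $g_1g_2g_1g_2$. So (D) holds, all keys are erased, and all $\varphi(w_j')$ coincide. $\blacksquare$

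## 5. Proof of Theorem A

Condition 1 clearly implies conditions 2 and 3.

Suppose that condition 4 fails. Then **V** has an $n$-test for every $n\ge2$:

- If **V** is non-periodic, use Proposition 2.
- If **V** is periodic and violates (I4), (I5) or a mirror image of one of them, use Proposition 4 or its mirror image.
- Otherwise use Proposition 5.

By Lemma 1, condition 2 fails, and the dual of every $\Pi_n$ divides a **V**-collapsed interval with finitely generated top. Every finite lattice embeds in some $\Pi_n$ by the Pudlák–Tůma theorem [10], and hence also in the dual of some $\Pi_n$. So every finite lattice divides such an interval. No nontrivial lattice identity holds in all finite lattices, so condition 3 fails.

Now suppose that condition 4 holds. For $\mathbb{MON}$, condition 1 follows from Gusev's theorem. For $\mathbb{PMON}$, let $\mathbf X\subseteq\mathbf Y$ and $N\in(\mathbf V\vee\mathbf X)\wedge\mathbf Y$. Then $N$ divides $N_1\times N_2$ for some $N_1\in\mathbf V$ and $N_2\in\mathbf X$. Let $\mathbf V_0,\mathbf X_0,\mathbf Y_0$ be the varieties generated by $N_1$, $N_2$ and $N_2\times N$. The variety $\mathbf V_0$ satisfies $\Sigma$, so
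$$N\in(\mathbf V_0\vee\mathbf X_0)\wedge\mathbf Y_0=(\mathbf V_0\wedge\mathbf Y_0)\vee\mathbf X_0 .$$
All these varieties lie in one finitely generated variety. Passing to finite members gives $N\in(\mathbf V\wedge\mathbf Y)\vee\mathbf X$, which proves condition 1.

Finally, $\Sigma$ defines a locally finite variety. Indeed, (I4) lets us sort any factor consisting of non-final occurrences, and (I1) then bounds its length in terms of the number of letters. So a pseudovariety satisfying $\Sigma$ consists of all finite members of the variety it generates. That variety appears in the list (1). $\blacksquare$

## 6. Varieties with completely regular square

From now on we work with semigroup varieties and congruences on $\mathcal X^+$. Fix $m\ge1$. For a congruence $\delta$, let $\mathcal R_\delta$ and $\mathcal L_\delta$ be Green's relations of $\mathcal X^+/\delta$, pulled back to words.

**Lemma 6.** *Let $\mathcal X^+/\delta$ satisfy $xy\approx(xy)^{m+1}$, and let $u,w$ have length at least 2.*

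1. *If $s$ is a word over $\operatorname{alph}(u)$, then $us\ \mathcal R_\delta\ u$ and $su\ \mathcal L_\delta\ u$.*
2. *If $u\ \mathcal R_\delta\ w$, then $w^mu\ \delta\ u$.*

*Proof.* The classes of words of length at least 2 form a union of groups. By Clifford's theorem, this semigroup is a semilattice of completely simple components. Let $\chi(u)$ denote the component of $u$.

If $v$ is a factor of $u$ of length at least 2, then $\chi(u)=\chi(u^3)\le\chi(v)$. Hence, for nonempty words $a,b$,
$$\chi(a^2b^2)\le\chi(ab)=\chi(abab)\le\chi(aba)=\chi(abaaba)\le\chi(a^2).$$
Symmetrically, $\chi(ab)\le\chi(b^2)$. Thus $\chi(ab)=\chi(a^2)\chi(b^2)$, and by induction $\chi(u)$ depends only on $\operatorname{alph}(u)$.

In part 1, therefore, $u$ and $su$ lie in one completely simple semigroup. This gives $usu\ \mathcal R_\delta\ u$, and hence $us\ \mathcal R_\delta\ u$. The other assertion is dual.

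In part 2, $u\ \delta\ wt$ for some $t\in\mathcal X^*$. So $w^mu\ \delta\ w^{m+1}t\ \delta\ wt\ \delta\ u$. $\blacksquare$

Call a triple $(\alpha,\beta,\gamma)$ of fully invariant congruences *admissible* if all three relate only words with equal alphabets, and
$$\beta\cap\gamma\subseteq\alpha\subseteq\gamma,\qquad xy\ \alpha\ (xy)^{m+1}.$$
No periodicity is required of $\beta$.

**Lemma 7.** *Let $(\alpha,\beta,\gamma)$ be admissible, and let $U,W$ have length at least 2. If $U\ \beta\ W$ and $U\ \mathcal R_\gamma\ W$, then $U\ \alpha\ W^mU$ and $U\ \mathcal R_\alpha\ W$.*

*Proof.* The pair $(U^{m+1},W^mU)$ lies in $\beta$. By Lemma 6(2), it also lies in $\gamma$. Hence $U\ \alpha\ U^{m+1}\ \alpha\ W^mU$. By symmetry, $W\ \alpha\ U^mW$. $\blacksquare$

For a fully invariant congruence $\delta$, define a relation $\delta^\circ$ on $\mathcal X^+$ as follows. Put $p\ \delta^\circ\ q$ if $\operatorname{alph}(p)=\operatorname{alph}(q)$ and
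$$pzp'\ \delta\ qzq'\quad\text{for some letter }z\notin\operatorname{alph}(p)\text{ and some }p',q'\in\mathcal X^*.$$
Substituting a word $s$ for every letter outside $\operatorname{alph}(p)$ shows that
$$p\ \delta^\circ\ q,\ \ s\in\mathcal X^+\ \Longrightarrow\ psp'\ \delta\ qsq'\ \text{ for some words }p',q'\text{ over }\operatorname{alph}(ps).\tag{5}$$
In particular, any letter outside $\operatorname{alph}(p)$ can serve as $z$. If Lemma 6 applies to $\delta$, then (5) also gives $ps\ \mathcal R_\delta\ qs$.

**Lemma 8.** *The relation $\delta^\circ$ is a fully invariant congruence. If $(\alpha,\beta,\gamma)$ is admissible, then so is $(\alpha^\circ,\beta^\circ,\gamma^\circ)$.*

*Proof.* Reflexivity and symmetry are clear. For transitivity, let $pzp'\ \delta\ qzq'$ and $qzq''\ \delta\ rzr'$. Let $\sigma$ send $z$ to $zq'$ and fix the other letters. Then
$$pzp'\sigma(q'')\ \ \delta\ \ qzq'\sigma(q'')\ \ \delta\ \ rzq'\sigma(r'),$$
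so $p\ \delta^\circ\ r$.

Compatibility with left multiplication follows on choosing a new letter $z$. Compatibility with right multiplication by $t$ follows from (5) with $s=tz$. For invariance under an endomorphism $\psi$, choose $z\notin\operatorname{alph}(p\,\psi(p))$ and redefine $\psi$ to fix $z$.

Now let $(\alpha,\beta,\gamma)$ be admissible. Clearly $\alpha\subseteq\alpha^\circ\subseteq\gamma^\circ$. It remains to show that $\beta^\circ\cap\gamma^\circ\subseteq\alpha^\circ$.

Let $(p,q)\in\beta^\circ\cap\gamma^\circ$ and $z\notin\operatorname{alph}(p)$. By (5), $pz\ \mathcal R_\gamma\ qz$, and there are $\beta$-related words $U=pzp'$ and $W=qzq'$ over $\operatorname{alph}(pz)$. Lemma 6 gives $U\ \mathcal R_\gamma\ W$. By Lemma 7, $U\ \alpha\ W^mU$. These two words begin with $pz$ and $qz$, so $p\ \alpha^\circ\ q$. $\blacksquare$

**Proposition 9.** *For every admissible triple, $\gamma\cap(\alpha\vee\beta)=\alpha$.*

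*Proof.* Let $(u,w)\in\gamma\cap(\alpha\vee\beta)$. Choose a chain
$$u=v_0,\ v_1,\ \dots,\ v_r=w$$
whose consecutive words are related by $\alpha$ or $\beta$. All these words have the same alphabet $A$. We prove $u\ \alpha\ w$ by induction on $|A|$, simultaneously for all admissible triples.

Suppose that $|A|=1$. The chain lies in a free cyclic semigroup. Its congruences other than equality are determined by an index and a period, and the lattice operations act on these by min, max, gcd and lcm. So its congruence lattice is distributive, and $(u,w)\in\alpha\vee(\gamma\cap\beta)=\alpha$.

Now let $|A|\ge2$.

**Step 1: $u\ \mathcal R_\alpha\ w$.** It suffices to find a pair
$$(U,W)\in\alpha\cup\beta\quad\text{with}\quad U\ \mathcal R_\alpha\ u\ \text{ and }\ W\ \mathcal R_\alpha\ w.\tag{6}$$
If this pair lies in $\alpha$, the conclusion is immediate. If it lies in $\beta$, then $u\ \gamma\ w$ gives $U\ \mathcal R_\gamma\ W$, and Lemma 7 applies. There are three cases.

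*Case 1: some pair in $\alpha\cup\beta$ has different first letters $x,y$.* Substitute $w$ for $y$, and $u$ for every other letter. By Lemma 6, the resulting pair satisfies (6).

*Case 2: $\alpha$ and $\beta$ preserve first letters, but one of them does not preserve the order of first occurrences.* All the $v_i$ begin with one letter $h$. We first find a nonempty word $e$ over $A$ such that
$$e^ju\ \mathcal R_\alpha\ u\quad\text{and}\quad e^jw\ \mathcal R_\alpha\ w\qquad\text{for all }j\ge0.\tag{7}$$

If $u$ and $w$ have the same second letter $h'$, take $e=(hh')^m$.

Otherwise, by symmetry, we may assume that the second letter $y$ of $u$ differs from $h$. Substitute $h$ for every letter other than $y$ in the chain, and take the prefixes before the first $y$. This shows that
$$(h,h^{1+d})\in\gamma^\circ\cap(\alpha^\circ\vee\beta^\circ)\quad\text{for some }d\ge1.$$
By Lemma 8 and the one-letter case, $h\ \alpha^\circ\ h^{1+d}$. Hence $h\ \alpha^\circ\ h^{1+jd}$ for every $j$. By (5), the word $e=h^d$ satisfies (7).

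Now take $(p,q)\in\alpha\cup\beta$ and letters $a,b$ such that $a$ first appears before $b$ in $p$, and $b$ first appears before $a$ in $q$. Substitute $u$ for $a$, $w$ for $b$, and $e$ for all other letters. We obtain words over $A$ beginning with $e^iu$ and $e^jw$ for some $i,j\ge0$. By (7) and Lemma 6, they satisfy (6).

*Case 3: $\alpha$ and $\beta$ both preserve the order of first occurrences.* Here we argue directly. The same letter $z$ is the last to make its first appearance in every $v_i$. Let $p_i$ be the prefix of $v_i$ before the first $z$. These prefixes have alphabet $A\setminus\{z\}$, and
$$(p_0,p_r)\in\gamma^\circ\cap(\alpha^\circ\vee\beta^\circ).$$
By Lemma 8 and the induction hypothesis, $p_0\ \alpha^\circ\ p_r$. Then (5) and Lemma 6 give $u\ \mathcal R_\alpha\ p_0z\ \mathcal R_\alpha\ p_rz\ \mathcal R_\alpha\ w$.

This completes Step 1. Admissibility and the induction hypothesis are left–right symmetric, so also $u\ \mathcal L_\alpha\ w$.

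**Step 2: $u\ \alpha\ w$.** Write $[v]$ for the $\alpha$-class of $v$. By Step 1, $[u]$ and $[w]$ lie in one $\mathcal H$-class $G$. This is a group with identity $[f]$, where $f=u^m$. The set
$$T=\{([U],[W])\in G\times G:\ U\ \beta\ W\}$$
is a subsemigroup of $G\times G$ containing the diagonal. It is transitive, because
$$(g_1,g_2)(g_2^{-1},g_2^{-1})(g_2,g_3)=(g_1,g_3).$$

By Lemma 6, all the elements $[fv_if]$ lie in $G$. Consecutive ones are $T$-related, so $([u],[w])\in T$. Thus $u\ \alpha\ U\ \beta\ W\ \alpha\ w$ for some words $U,W$. Since $\alpha\subseteq\gamma$ and $u\ \gamma\ w$, we have $(U,W)\in\beta\cap\gamma\subseteq\alpha$. Hence $u\ \alpha\ w$. $\blacksquare$

To prove that a variety **V** is upper-modular, we must show that
$$\mathbf V\wedge(\mathbf Y\vee\mathbf Z)=\mathbf Y\vee(\mathbf V\wedge\mathbf Z)\qquad\text{whenever }\mathbf Y\subseteq\mathbf V.\tag{8}$$
The atoms $\mathbf{SL}$ and $\mathbf{ZM}$ of $\mathbb{SEM}$ are neutral [11]. This means that, for either atom **A**, the map $\mathbf U\mapsto(\mathbf U\wedge\mathbf A,\mathbf U\vee\mathbf A)$ is a lattice embedding. Its first coordinate lies in a two-element lattice. So it suffices to prove (8) after joining **V**, **Y** and **Z** with **A**.

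**Proposition 10.** *Every variety $\mathbf V$ satisfying $xy\approx(xy)^{m+1}$ is upper-modular in $\mathbb{SEM}$.*

*Proof.* We may assume that the three varieties in (8) contain $\mathbf{SL}$. Put $\beta=\theta_{\mathbf Z}$, $\gamma=\theta_{\mathbf Y}$ and $\alpha=\theta_{\mathbf V}\vee(\beta\cap\gamma)$. This triple is admissible. The two sides of (8) correspond to $\alpha$ and $\gamma\cap(\alpha\vee\beta)$, which are equal by Proposition 9. $\blacksquare$

When **Z** also satisfies $xy\approx(xy)^{m+1}$, equality (8) is the modularity theorem of Volkov and Ershova [12]. Its completely regular case is due to Pastijn [13] and to Petrich and Reilly [14]. The proof above does not use these results.

## 7. The varieties $\mathbf K\vee\mathbf P$, and Theorems B and C

Call a word *closed* if its last letter is multiple. We use the known description of the identities of **P** [15]. An identity $u\approx w$ holds in **P** if and only if $\operatorname{alph}(u)=\operatorname{alph}(w)$ and either both words are closed, or both end in the same simple letter.

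**Proposition 11.** *If $\mathbf K$ is completely regular and $\mathbf{RZ}\not\subseteq\mathbf K$, then $\mathbf V=\mathbf K\vee\mathbf P$ is upper-modular in $\mathbb{SEM}$.*

*Proof.* The variety **P** contains $\mathbf{SL}\vee\mathbf{ZM}$. By neutrality, we may assume that **K** contains $\mathbf{SL}$, and that **Y** and **Z** in (8) contain $\mathbf{SL}\vee\mathbf{ZM}$. Let **K** satisfy $x\approx x^{m+1}$. We need three observations.

**(a)** *$\mathbf K$ satisfies $ts^m\approx t$ whenever $\operatorname{alph}(s)\subseteq\operatorname{alph}(t)$.*

The completely simple components of a member of **K** are left groups, so each idempotent is a right identity of its component. Put $f=t^m$ and $e=s^m$. Then $fe$ lies in the component of $f$, so $fef=fe$. Hence $fe$ is idempotent, and $te=t(fe)=t$.

**(b)** *Let $\mathbf{SL}\subseteq\mathbf U\subseteq\mathbf V$. If $\mathbf U\wedge\mathbf K$ satisfies $u\approx w$, then $\mathbf U$ satisfies $u^{m+1}\approx w^{m+1}$, and also $ux\approx wx$ for every letter $x\notin\operatorname{alph}(u)$.*

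Connect $u$ to $w$ by identities of **U** and of **K**. Raising to the power $m+1$, or appending $x$, turns each identity of **K** in this chain into an identity of both **K** and **P**. It therefore holds in **U**.

**(c)** *A variety containing $\mathbf{SL}$ but not $\mathbf P$ satisfies an identity*
$$y^{ma}x\approx y^{mb}xs^m\qquad(a,b\ge1,\ s\in\{x,y\}^+).\tag{9}$$
*Within $\mathbf V$, every such identity is equivalent to $yx\approx(yx)^{m+1}$.*

The variety satisfies an identity whose sides have equal alphabets, in which one side ends in a simple letter $x$ and the other does not end in a simple $x$. Substitute $y$ for all other letters and multiply by $y$ on the left. This gives $y^ax\approx y^bxs$ with $s$ nonempty. Applying this identity $m$ times gives (9).

By (a) and the description of **P**, the two sides of (9) are equal in **V** to $y^mx$ and $(y^mx)^{m+1}$. So (9) follows from $yx\approx(yx)^{m+1}$ within **V**. Conversely, after left multiplication by $y$, the two sides become equal in **V** to $yx$ and $(yx)^{m+1}$. This proves (c).

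Put $\mathbf W=\mathbf V\wedge(\mathbf Y\vee\mathbf Z)$. Let $u\approx w$ be a nontrivial identity of $\mathbf Y\vee(\mathbf V\wedge\mathbf Z)$. We must show that it holds in **W**. Since $\mathbf{ZM}\subseteq\mathbf Y$, both words have length at least 2.

If $v\approx v'$ holds in $(\mathbf Y\wedge\mathbf K)\vee\mathbf Z$, then by (b) the identity $v^{m+1}\approx(v')^{m+1}$ holds in $\mathbf Y\vee\mathbf Z$. So $v\approx v'$ holds in $\mathbf W\wedge\mathbf K$. Using Proposition 10 for **K**, we obtain
$$\mathbf W\wedge\mathbf K\subseteq\mathbf K\wedge\bigl((\mathbf Y\wedge\mathbf K)\vee\mathbf Z\bigr)=(\mathbf Y\wedge\mathbf K)\vee(\mathbf K\wedge\mathbf Z).$$
Hence $\mathbf W\wedge\mathbf K$ satisfies $u\approx w$. By (b),
$$\mathbf W\models u^{m+1}\approx w^{m+1}.\tag{10}$$

Suppose first that **Y** or **Z** contains **P**. Then **P** satisfies $u\approx w$. If both words are closed, then **V** satisfies $u\approx u^{m+1}$ and $w\approx w^{m+1}$, and (10) finishes the proof. Otherwise $u=u_1x$ and $w=w_1x$, with $x$ simple in both. Substitute $u_1^m$ for $x$. By (a), $\mathbf W\wedge\mathbf K$ satisfies $u_1\approx w_1$. By (b), **W** satisfies $u\approx w$.

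Now suppose that neither **Y** nor **Z** contains **P**. By (c), **Y** satisfies $yx\approx(yx)^{m+1}$, and hence every identity of the form (9). The variety **Z** satisfies one such identity. That identity holds in **W**, so **W** satisfies $yx\approx(yx)^{m+1}$. Again (10) gives $u\approx w$. $\blacksquare$

**Proof of Theorem C.** Necessity is Vernikov's theorem [5]. Sufficiency follows from Proposition 10, Proposition 11 and the dual of Proposition 11. $\blacksquare$

**Proof of Theorem B.** Necessity and the commutative case are [2, Propositions 1.3 and 1.4]. Sending a monoid variety to the semigroup variety it generates is a lattice embedding $\mathbb{MON}\to\mathbb{SEM}$ [2, Proposition 2.1]. The image of a completely regular monoid variety satisfies $x\approx x^{m+1}$ for some $m$, so it is upper-modular by Proposition 10. Hence the original variety is upper-modular in $\mathbb{MON}$. $\blacksquare$

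Theorem B answers the first question of [2] affirmatively. As observed there, some periodic group varieties are not codistributive in $\mathbb{MON}$, that is, meet with them does not distribute over joins. They are upper-modular by Theorem B, so the second question also has an affirmative answer.
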